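\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\stackrel{\rm def}{=}}
\numberwithin{equation}{section}

\begin{document}
\title[The damped 2D Boussinesq equations]{A short proof of global well-posedness for the 2D Boussinesq equations with velocity damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wan's theorem on global solutions of the two-dimensional Boussinesq equations with velocity damping near the equilibrium $(0,x_2)$. The proof consists of one commutator identity and $L^2$ energy estimates, one of which carries a weight introduced by Li and Li for the incompressible porous medium equation. It needs no spectral analysis, decay estimate or Littlewood--Paley theory. It applies to every real $s>1$, in place of $s\ge5$, and the perturbation has to be small only in $H^{s+1}(\R^2)$.
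\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the Cauchy problem for the damped Boussinesq system
\begin{equation}\label{B}
\left\{
\begin{array}{l}
\p_t u+u\cdot\na u+\nu u+\na p=\Psi e_2,\quad (t,x)\in\R^+\times\R^2,\\
\p_t\Psi+u\cdot\na\Psi=0,\\
{\rm div}\,u=0.
\end{array}
\right.
\end{equation}
The unknowns are the velocity $u=(u_1,u_2)$, the pressure $p$ and the temperature $\Psi$. The damping coefficient $\nu$ is positive, and $e_2=(0,1)$.

The temperature in (\ref{B}) is only transported, so even small solutions are hard to control. Adhikari, Cao, Wu and Xu \cite{ACWX} constructed small global solutions when $\Psi$ is damped as well. Wan \cite{Wan} showed that the second damping can be dropped near the stratified state $(u,\Psi)=(0,x_2)$. His proof combines two energy estimates, repeated integration by parts in time, and a bound for $u_2$ in $L^{4/3}_t(L^\infty)$ obtained by diagonalizing the linearized system in three frequency regions.

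Bianchini, Crin-Barat and Paicu \cite{BCP} gave a shorter proof of global existence, for $\nu\ge2$ and perturbations small in $\dot H^{1-\tau}\cap\dot H^k$, where $0<\tau<1$ and $k\ge3+\tau$. They bound $\na u_2$ in $L^1_t(L^\infty)$ by means of anisotropic Besov spaces. On $\mathbb T\times\R$ and for large $\nu$, Bianchini and Conti \cite{BC} reached $H^k$, $k>2$, through decay estimates. They note that the whole plane requires another approach. See \cite{CCL} for a strip and \cite{BN} for decay rates.

For the related incompressible porous medium (IPM) equation, stability goes back to Elgindi \cite{E}. It is now known in $H^k$ for all $k>2$, on $\mathbb T\times\R$ \cite{BJPW} and on $\R^2$ \cite{BCSW,LL}. The work of Li and Li \cite{LL} is the closest to ours in method: it replaces the $L^1_t(L^\infty)$ bound on $\na u_2$ by a weighted energy.

As in \cite{Wan}, take $\nu=1$, $\Psi=x_2+\theta$ and $\omega=\p_1u_2-\p_2u_1$. With $\na^\bot=(\p_2,-\p_1)$ and $\Lambda=(-\Delta)^{1/2}$, the system becomes
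\begin{equation}\label{DB}
\left\{
\begin{array}{l}
\p_t\omega+u\cdot\na\omega+\omega=\p_1\theta,\\
\p_t\theta+u\cdot\na\theta=-u_2,\\
u=\na^\bot\Lambda^{-2}\omega,\qquad (\omega,\theta)|_{t=0}=(\omega_0,\theta_0).
\end{array}
\right.
\end{equation}
Let $\mathbb H^s=\dot H^{-2}\cap\dot H^s$ and $\mathcal H^s=\dot H^{-1}\cap\dot H^s$, and put
\begin{align*}
A(T)&\df\|\omega\|_{L^\infty_T(\mathbb H^s)}^2+\|\theta\|_{L^\infty_T(\mathcal H^{s+1})}^2,\\
A_1(T)&\df\|\omega\|_{L^2_T(\mathbb H^s)}^2+\|\p_1\theta\|_{L^2_T(\mathbb H^s)}^2,\\
A(0)&\df\|\omega_0\|_{\mathbb H^s}^2+\|\theta_0\|_{\mathcal H^{s+1}}^2.
\end{align*}
For $s\ge5$, the following statement is \cite[Theorem 1.1]{Wan}.

\begin{thm}\label{t1}
Let $s>1$ be real. There is a constant $C'>0$, depending only on $s$, with the following property. If $\omega_0\in\mathbb H^s(\R^2)$, $\theta_0\in\mathcal H^{s+1}(\R^2)$ and $C'A(0)<1$, then (\ref{DB}) has a unique global solution, and
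$$A(T)+A_1(T)\le C'A(0)\quad\text{for all }T>0.$$
\end{thm}

We deduce it from a result in which the negative norms need not be small, or even finite.

\begin{thm}\label{t2}
Let $s>1$ be real. There are $\epsilon,C>0$, depending only on $s$, such that the following holds whenever ${\rm div}\,u_0=0$, $\omega_0={\rm curl}\,u_0$ and $\|(u_0,\theta_0)\|_{H^{s+1}}\le\epsilon$.

$(i)$ System (\ref{DB}) has a global solution with
$$\sup_{t\ge0}\|(u,\theta)\|_{H^{s+1}}^2+\int_0^\infty\big(\|u\|_{H^{s+1}}^2+\|\p_1\theta\|_{H^s}^2\big)dt\le C\|(u_0,\theta_0)\|_{H^{s+1}}^2.$$
On each interval $[0,T]$ it is the only solution with $(u,\theta)\in L^\infty_T(H^{s+1})$.

$(ii)$ If $A(0)<\infty$, then $A(T)+A_1(T)\le CA(0)$ for all $T>0$.
\end{thm}

\begin{rem}
The condition $s+1>2$ is that of the classical local theory. To our knowledge, global existence for (\ref{DB}) on $\R^2$ was not known for $2<s+1\le3$.
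\end{rem}

The proof has three ingredients, of which the first two come from earlier work.
\begin{enumerate}
\item[$\bullet$] The unknown $z=\p_1\theta-\omega$ solves a damped transport equation, which gives the dissipation of $\p_1\theta$. It is taken from \cite{BCP}; see also \cite{BC}.

\item[$\bullet$] The dissipation does not control the term $\int\p_2u_2(\Lambda^{s+1}\theta)^2dx$ in the highest-order estimate. The weight $(1+\p_2\theta)^{-2(s+1)}$ cancels this term exactly. This weight, and the Taylor expansion that isolates the term, were introduced for IPM in \cite[Section 2.1]{LL}. The weight can be seen as a closed form of the corrections that Wan produces one at a time by substituting the equation for $u_2$, a device also used for the MHD equations \cite{RWXZ}.

\item[$\bullet$] The remaining terms must then be estimated in the presence of the weight. In \cite{LL} the weight is expanded in a power series, and multilinear Fourier integrals of every order are estimated case by case. The new step here is Lemma \ref{l1}$(ii)$. It writes the rest of the commutator as $\p_1F+G$, where $F\in H^1$ and $G$ is bounded by a product of two dissipated norms. The weight then only has to be a multiplier on $H^1$, and the product rule suffices. Frequency space is never divided into regions.
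\end{enumerate}

Section \ref{s2} contains the commutator lemma and recalls the local theory. Sections \ref{s3} and \ref{s4} give a closed estimate in $H^{s+1}$. Section \ref{s5} propagates the negative norms, and Section \ref{s6} proves both theorems. No result of the papers discussed above is used.

\medskip
\noindent{\bf Notations.} Throughout, $s>1$ and $m\df s+1$. Constants $C$ depend only on $s$, and $a\approx b$ means $C^{-1}b\le a\le Cb$. We write $D_t=\p_t+u\cdot\na$, $[P,Q]=PQ-QP$ and $L^p_T(E)=L^p(0,T;E)$. The $L^2$ inner product is $(f|g)$, and $(f|g)_{\dot H^\sigma}=(\Lambda^\sigma f|\Lambda^\sigma g)$. For $\sigma>0$ we use the norm $\|f\|_{H^\sigma}^2=\|f\|_{L^2}^2+\|f\|_{\dot H^\sigma}^2$. Finally, $H^\infty=\bigcap_kH^k$, and a solution is called \emph{smooth} if $(u,\theta)$ is $C^1$ in time with values in every $H^k$.

\section{Preliminaries}\label{s2}

Since $s>1$, the space $H^s(\R^2)$ is an algebra and $\|f\|_{L^\infty}\le\|\widehat f\|_{L^1}\le C\|f\|_{H^s}$. Also, $H^{s-1}\subset L^p$ for some $p\in(2,\infty)$, while $H^1\subset L^q$ for all $q\in[2,\infty)$. H\"older's inequality therefore gives
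\begin{equation}\label{HS}
\|\phi\,\na f\|_{L^2}\le C\|\phi\|_{H^1}\|f\|_{H^s}.
\end{equation}
Part $(i)$ of the next lemma is a standard estimate of Kato--Ponce type \cite{KP}.

\begin{lemma}\label{l1}
Let $u,f\in H^\infty$, ${\rm div}\,u=0$ and $\omega={\rm curl}\,u$. Then:

$(i)$ $\|[\Lambda^s,u\cdot\na]f\|_{L^2}\le C\|\omega\|_{H^s}\|f\|_{H^s}$.

$(ii)$ $[\Lambda^m,u\cdot\na]f=m\,\p_2u_2\,\Lambda^mf+\p_1F+G$, where
\begin{equation}\label{FG}
\|F\|_{H^1}\le C\|\omega\|_{H^s}\|\p_2f\|_{H^s},\qquad
\|G\|_{L^2}\le C\|\omega\|_{H^s}\|\p_1f\|_{H^s}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\zeta=\xi-\eta$ and $N=1+|\zeta|+|\eta|$. For a symbol $a(\zeta,\eta)$, define
$$\widehat{B[a]f}(\xi)\df\frac1{(2\pi)^2}\int a(\zeta,\eta)\,|\zeta|^{-2}\,\widehat\omega(\zeta)\widehat f(\eta)\,d\eta.$$
Since $N^s\le C(1+|\zeta|)^s+C(1+|\eta|)^s$, Young's inequality $L^1*L^2\subset L^2$ shows that
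\begin{equation}\label{Y}
|a|\le C|\zeta|^2N^s\quad\Longrightarrow\quad\|B[a]f\|_{L^2}\le C\|\omega\|_{H^s}\|f\|_{H^s}.
\end{equation}
Let $\kappa=\zeta_1\eta_2-\zeta_2\eta_1$. From $u=\na^\bot\Lambda^{-2}\omega$ we get
$$[\Lambda^\sigma,u\cdot\na]f=B\big[\kappa(|\xi|^\sigma-|\eta|^\sigma)\big]f,\qquad
\p_2u_2\,\Lambda^mf=B\big[\zeta_1\zeta_2|\eta|^m\big]f.$$
As $|\kappa|\le|\zeta|N$ and $\big||\xi|^s-|\eta|^s\big|\le s|\zeta|N^{s-1}$, part $(i)$ follows from (\ref{Y}).

For $(ii)$, set
$$d_1=|\xi|^m-|\eta|^m,\qquad d_2=d_1-m|\eta|^{m-2}\,\eta\cdot\zeta.$$
Because $m>2$, Taylor's formula gives $|d_1|\le C|\zeta|N^s$ and $|d_2|\le C|\zeta|^2N^{s-1}$. Using first $\eta_2(\eta\cdot\zeta)-\zeta_2|\eta|^2=\eta_1\kappa$ and then $\zeta_1=\xi_1-\eta_1$, we find
\begin{align*}
\kappa d_1-m\zeta_1\zeta_2|\eta|^m
&=\zeta_1\eta_2d_2+\eta_1\big(m\zeta_1|\eta|^{m-2}\kappa-\zeta_2d_1\big)\\
&=\xi_1\eta_2d_2+\eta_1b,
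\end{align*}
where $b=m\zeta_1|\eta|^{m-2}\kappa-\zeta_2d_1-\eta_2d_2$. This is the asserted identity, with
$$F=-B[d_2]\p_2f,\qquad G=-iB[b]\p_1f.$$
Both $(1+|\xi|)|d_2|$ and $|b|$ are at most $C|\zeta|^2N^s$, so (\ref{Y}) gives (\ref{FG}).
\end{proof}

We next recall the classical local theory. Let $\mathbb P$ be the Leray projector and $\Pi={\rm diag}(\mathbb P,1)$. For $U=(u,\theta)\in L^\infty_T(H^m)$ with ${\rm div}\,u=0$, system (\ref{DB}) is equivalent to
\begin{equation}\label{U}
\p_tU+\Pi(u\cdot\na U)=\mathcal LU,\qquad\mathcal LU\df\big(\mathbb P(\theta e_2)-u,\,-u_2\big).
\end{equation}
Here $\mathcal L$ is a bounded Fourier multiplier, and $(\mathcal LU|U)_{\dot H^k}=-\|u\|_{\dot H^k}^2$ for $k\ge0$.

\begin{lemma}\label{l2}
$(i)$ If $U_0\in H^\infty$ and ${\rm div}\,u_0=0$, then (\ref{U}) has a smooth solution on a maximal interval $[0,T^\star)$. If $T^\star<\infty$, then $\int_0^{T^\star}\|\na U\|_{L^\infty}dt=\infty$.

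$(ii)$ Any two solutions $U,V\in L^\infty_T(H^m)$ satisfy, for $t\le T$,
$$\|(U-V)(t)\|_{L^2}\le\|(U-V)(0)\|_{L^2}\exp\Big(C\int_0^t\|\na U\|_{L^\infty}d\tau\Big).$$
\end{lemma}

This is the energy method for the Euler equations, as in \cite[Chapter 3]{MB}. It rests on the inequalities
$$\ddt\|U\|_{H^k}^2\le C_k\|\na U\|_{L^\infty}\|U\|_{H^k}^2,\qquad
\ddt\|U-V\|_{L^2}^2\le C\|\na U\|_{L^\infty}\|U-V\|_{L^2}^2,$$
to which $\mathcal L$ contributes only nonpositive terms.

\section{Energy estimate I}\label{s3}

We first estimate everything except the highest derivatives of $\theta$. Set
$$z\df\p_1\theta-\omega,\qquad X^2\df\|u\|_{H^m}^2+\|\theta\|_{H^m}^2,\qquad Y^2\df\|u\|_{H^m}^2+\|z\|_{H^s}^2.$$
Since $|\widehat\omega|=|\xi||\widehat u|$, we have $\|\omega\|_{\dot H^s}=\|u\|_{\dot H^m}$ and
\begin{equation}\label{XY}
\|\omega\|_{H^s}\le\sqrt2\,\|u\|_{H^m},\qquad\|\p_1\theta\|_{H^s}\le CY,\qquad Y\le CX.
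\end{equation}

\begin{lemma}\label{l3}
Every smooth solution of (\ref{DB}) satisfies
\begin{equation}\label{E1}
\frac12\ddt\big(Y^2+\|\theta\|_{L^2}^2\big)+\frac14Y^2\le(\omega|\p_1\theta)_{\dot H^s}+CXY^2.
\end{equation}
\end{lemma}

\begin{proof}
The $L^2$ identity for (\ref{U}) is
$$\frac12\ddt\big(\|u\|_{L^2}^2+\|\theta\|_{L^2}^2\big)+\|u\|_{L^2}^2=0.$$
The vorticity equation, ${\rm div}\,u=0$ and Lemma \ref{l1}$(i)$ give
$$\frac12\ddt\|\omega\|_{\dot H^s}^2+\|\omega\|_{\dot H^s}^2\le(\omega|\p_1\theta)_{\dot H^s}+CXY^2.$$
Subtracting $D_t\omega=z$ from the $x_1$-derivative of the equation for $\theta$, we obtain
$$D_tz+z=-\p_1u_2-\p_1u\cdot\na\theta.$$
By Lemma \ref{l1}$(i)$, the algebra property of $H^s$ and $|\widehat{\p_1u_2}|\le|\widehat\omega|$,
$$\frac12\ddt\|z\|_{H^s}^2+\|z\|_{H^s}^2\le\|\omega\|_{H^s}\|z\|_{H^s}+CXY^2.$$
By (\ref{XY}), $\|\omega\|_{H^s}\|z\|_{H^s}\le Y^2/\sqrt2\le\frac34Y^2$. The sum of the three energy relations is then (\ref{E1}).
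\end{proof}

\section{The weighted estimate of $\Lambda^{s+1}\theta$}\label{s4}

We now cancel the first term on the right of (\ref{E1}) and close the estimate. Put
$$\Theta\df\Lambda^m\theta,\qquad\rho\df1+\p_2\theta,\qquad w\df\rho^{-2m}.$$

\begin{lemma}\label{l4}
There are $\delta_0\in(0,1]$ and $C_0\ge1$, depending only on $s$, such that every smooth solution with $X\le\delta_0$ on $[0,T]$ satisfies there
\begin{equation}\label{W}
\frac12\ddt\int w\Theta^2dx+(\omega|\p_1\theta)_{\dot H^s}\le C\|\theta\|_{H^m}\|\omega\|_{H^s}\|\p_1\theta\|_{H^s}.
\end{equation}
Moreover,
\begin{equation}\label{high}
\sup_{[0,T]}X^2+\int_0^TY^2dt\le C_0X(0)^2.
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta_0$ so small that $|\p_2\theta|\le\frac12$; then $w\approx1$. Apply $\Lambda^m$ to the equation $D_t\theta=\p_1\Lambda^{-2}\omega$. Lemma \ref{l1}$(ii)$ with $f=\theta$ gives
\begin{equation}\label{Th}
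D_t\Theta+m\,\p_2u_2\,\Theta=\p_1\phi-G,\qquad\phi\df\Lambda^{s-1}\omega-F,
\end{equation}
and $\|\phi\|_{H^1}\le C\|\omega\|_{H^s}$. Applying $\p_2$ instead gives $D_t\rho=-\rho\,\p_2u_2-\p_2u_1\,\p_1\theta$, so that
\begin{equation}\label{w}
D_tw=2m\,w\,\big(\p_2u_2+\rho^{-1}\p_2u_1\,\p_1\theta\big).
\end{equation}
Multiply (\ref{Th}) by $w\Theta$ and (\ref{w}) by $\frac12\Theta^2$, add, and integrate. The terms containing $\p_2u_2$ cancel. Since $(\p_1\Lambda^{s-1}\omega|\Theta)=-(\omega|\p_1\theta)_{\dot H^s}$, the left side of (\ref{W}) equals
$$\big((w-1)\p_1\phi-\p_1F\,\big|\,\Theta\big)-(wG|\Theta)+m\int\rho^{-1}w\,\p_2u_1\,\p_1\theta\,\Theta^2dx.$$
By the product rule, this is $(\p_1\widetilde F|\Theta)+(\widetilde G|\Theta)$, where
$$\widetilde F\df(w-1)\phi-F,\qquad
\widetilde G\df-\phi\,\p_1w-wG+m\rho^{-1}w\,\p_2u_1\,\p_1\theta\,\Theta.$$
The weight obeys the pointwise bounds
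$$|w-1|\le C|\p_2\theta|,\qquad|\na w|\le C|\na\p_2\theta|,\qquad|\p_1w|\le C|\na\p_1\theta|.$$
Hence (\ref{HS}), (\ref{FG}), the embedding $H^s\subset L^\infty$ and $\|\Theta\|_{L^2}\le1$ yield
$$\|\widetilde F\|_{H^1}\le C\|\omega\|_{H^s}\|\p_2\theta\|_{H^s},\qquad
\|\widetilde G\|_{L^2}\le C\|\omega\|_{H^s}\|\p_1\theta\|_{H^s}.$$
As $(\p_1\widetilde F|\Theta)=-(\Lambda\widetilde F|\Lambda^s\p_1\theta)$, the Cauchy--Schwarz inequality proves (\ref{W}).

By (\ref{XY}), the right side of (\ref{W}) is at most $CXY^2$. Adding (\ref{E1}) and (\ref{W}), we see that the functional
$$\mathcal E\df Y^2+\|\theta\|_{L^2}^2+\int w\Theta^2dx\approx X^2$$
satisfies $\ddt\mathcal E+\frac12Y^2\le CXY^2$. Decrease $\delta_0$ so that $C\delta_0\le\frac14$. Then $\ddt\mathcal E+\frac14Y^2\le0$, and integration in time gives (\ref{high}).
\end{proof}

\begin{rem}
The proof of (\ref{W}) uses only the equation for $\theta$ and the smallness of $\|\theta\|_{H^m}$. For IPM the vorticity equation is replaced by $\omega=\p_1\theta$, and (\ref{W}) together with the $L^2$ identity gives
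$$\ddt\Big(\|\theta\|_{L^2}^2+\int w\Theta^2dx\Big)+\|u\|_{H^m}^2\le0$$
for small $\|\theta\|_{H^m}$. This recovers the uniform a priori bound of \cite{BCSW,LL} for small data in $H^m(\R^2)$, $m>2$.
\end{rem}

\section{Energy estimate II}\label{s5}

The negative norms played no part so far. They can now be bounded by Gr\"onwall's inequality. Set
$$Y_0^2\df\|\omega\|_{\dot H^{-2}}^2+\|z\|_{\dot H^{-2}}^2,\qquad X_0^2\df Y_0^2+\|\theta\|_{\dot H^{-1}}^2.$$

\begin{lemma}\label{l5}
There is $\delta\in(0,\delta_0]$, depending only on $s$, such that every smooth solution with $X\le\delta$ on $[0,T]$ and $X_0(0)<\infty$ satisfies
\begin{equation}\label{low}
\sup_{[0,T]}X_0^2+\int_0^TY_0^2dt\le C\big(X_0(0)^2+X(0)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Note that $X_0\approx\|U\|_{\dot H^{-1}}$. In (\ref{U}), the term $u\cdot\na U={\rm div}(u\otimes U)$ is continuous in time with values in $\dot H^{-1}$, and $\Pi$ and $\mathcal L$ are bounded multipliers. Hence $U\in C^1([0,T];\dot H^{-1})$, which justifies the computation below.

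We use (\ref{DB}) and
$$\p_tz+z=-\p_1u_2+u\cdot\na\omega-\p_1(u\cdot\na\theta).$$
The linear terms $(\p_1\theta|\omega)_{\dot H^{-2}}$ and $-(u_2|\theta)_{\dot H^{-1}}$ cancel, and we are left with
\begin{align*}
\frac12\ddt X_0^2+Y_0^2={}&-(\p_1u_2|z)_{\dot H^{-2}}+(u\cdot\na\omega|z-\omega)_{\dot H^{-2}}\\
&-(\p_1(u\cdot\na\theta)|z)_{\dot H^{-2}}-(u\cdot\na\theta|\theta)_{\dot H^{-1}}.
\end{align*}
The first term on the right is at most $\|\omega\|_{\dot H^{-2}}\|z\|_{\dot H^{-2}}\le\frac12Y_0^2$. Since $u\cdot\na\omega={\rm curl}\,{\rm div}(u\otimes u)$ and $u\cdot\na\theta={\rm div}(u\theta)$, the next two are at most
$$C\|u\|_{L^2}\|U\|_{L^\infty}Y_0\le CXYY_0.$$
For the last one, let $\psi=\Lambda^{-2}\omega$, so that $\|\psi\|_{L^2}\le Y_0$. We have
$$u\cdot\na\theta=\p_2(\psi\,\p_1\theta)-\p_1(\psi\,\p_2\theta)$$
(a similar identity appears in \cite[Section 5]{Wan}). By Plancherel's theorem and $\p_1\theta=z+\omega$,
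\begin{align*}
|(u\cdot\na\theta|\theta)_{\dot H^{-1}}|
&\le\|\psi\,\p_1\theta\|_{L^2}\|\theta\|_{\dot H^{-1}}+\|\psi\,\p_2\theta\|_{L^2}\|\p_1\theta\|_{\dot H^{-2}}\\
&\le CX_0YY_0+CXY_0^2.
\end{align*}
Altogether,
$$\ddt X_0^2+Y_0^2\le C(X+X_0)YY_0+CXY_0^2.$$
If $C\delta\le\frac14$, Young's inequality turns this into
$$\ddt X_0^2+\frac12Y_0^2\le CY^2(X^2+X_0^2).$$
We have $X\le1$, and $\int_0^TY^2dt\le C_0X(0)^2\le C_0$ by (\ref{high}). Gr\"onwall's inequality gives (\ref{low}).
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s6}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\epsilon=\delta/(2\sqrt{C_0})$. Suppose first that $U_0=(u_0,\theta_0)\in H^\infty$, and take the smooth solution from Lemma \ref{l2}. If $X\le\delta$ on $[0,T]$, then (\ref{high}) improves this to $X\le\delta/2$. By continuity, $X\le\delta/2$ on all of $[0,T^\star)$. Since $\|\na U\|_{L^\infty}\le CX$, it follows that $T^\star=\infty$. The bound in $(i)$ is now a consequence of (\ref{high}) and (\ref{XY}).

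Comparing the weights in Fourier variables, we have
\begin{equation}\label{eq}
\|\omega\|_{\mathbb H^s}^2+\|\theta\|_{\mathcal H^{s+1}}^2\approx X^2+X_0^2,\qquad
\|\omega\|_{\mathbb H^s}^2+\|\p_1\theta\|_{\mathbb H^s}^2\approx Y^2+Y_0^2.
\end{equation}
So $(ii)$ is the sum of (\ref{high}) and (\ref{low}).

For general data, define $U_0^n\in H^\infty$ by $\widehat{U_0^n}=\mathbf 1_{\{|\xi|\le n\}}\widehat{U_0}$. This preserves the divergence condition and increases none of the norms involved. The corresponding solutions $U^n$ are therefore global and obey the bounds uniformly in $n$. By Lemma \ref{l2}$(ii)$ they converge in $C([0,T];L^2)$ for every $T$, and by interpolation in $C([0,T];H^\sigma)$ for $2<\sigma<m$. The limit solves (\ref{U}) with datum $U_0$. It inherits the bounds in $(i)$ and $(ii)$ by Fatou's lemma, applied in $\xi$ and then in $t$. Uniqueness follows from Lemma \ref{l2}$(ii)$.
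\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By (\ref{eq}), $X(0)^2\le C_1A(0)$ with $C_1$ depending only on $s$, and any solution with $A(T)<\infty$ has $(u,\theta)\in L^\infty_T(H^{s+1})$. With $\epsilon$ and $C$ from Theorem \ref{t2}, set $C'=\max\{C,C_1\epsilon^{-2}\}$. Then $C'A(0)<1$ implies $X(0)<\epsilon$, and Theorem \ref{t2} gives existence, uniqueness and $A(T)+A_1(T)\le C'A(0)$ for all $T>0$.
\end{proof}

\end{document}
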